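\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\CB{\mathcal B}
\newcommand\CD{\mathcal D}
\newcommand\CE{\mathcal E}
\newcommand\CN{\mathcal N}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\CS{\mathcal S}
\newcommand\DD{\mathbb D}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\bH{\mathbf H}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\Obar{\overline O}
\newcommand\Xcd{X^{\CP,\CQ}_{c,d}}
\newcommand\XPQ{X^{\CP,\CQ}}
\newcommand\YPQ{Y^{\CP,\CQ}}
\newcommand\ZPQ{Z^{\CP,\CQ}}
\newcommand\Lotimes{\otimes^{\mathbf L}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ev{ev}

\numberwithin{equation}{subsection}
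\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Homology of generalized Steinberg varieties]
{Homology of generalized Steinberg varieties\\ and\\
ideals of Joseph polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized Steinberg variety of a complex reductive group depends on
two parabolic subgroups and on nilpotent orbits $c$ and $d$ of their Levi
quotients. We compute its rational Borel-Moore homology in every degree
and for all parameters. The answer consists of Tor groups formed from the
homology of the Steinberg variety and the ideals generated by the Joseph
polynomials of $c$ and $d$.

This settles the conjectures of Douglass and R\"ohrle on these varieties.
Their formula for the top degree is always true. Their formula for the
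total homology is true if and only if the closures of $c$ and $d$ are
rationally smooth, and it can fail one degree below the top. Their
theorem on Weyl group anti-invariants extends to all degrees and to
integer coefficients.
\end{abstract}

\section{Introduction}

Fix a connected reductive group $G$ over $\mathbb C$, a Borel subgroup
$B$, and a maximal torus $T\subseteq B$. Write $W$ for the Weyl group,
$\CN$ for the nilpotent cone in $\fg=\Lie(G)$, and $\CB$ for the flag
variety, and put $n=\dim\CB$. The Steinberg variety
\[
Z=\{\,(x,B',B'')\in\CN\times\CB\times\CB\mid x\in\Lie(B')\cap\Lie(B'')\,\}
\]
has dimension $2n$. Its rational Borel-Moore homology $H_\bullet(Z)$
carries an action of $W\times W$, and $H_{4n}(Z)$ is the two-sided
regular representation \cite{KL}.

Let $P$ and $Q$ be parabolic subgroups containing $B$, with conjugacy
classes $\CP$ and $\CQ$, Levi quotients $L_P$ and $L_Q$, and Weyl groups
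$W_P$ and $W_Q$. Let $c\subseteq\Lie(L_P)$ and $d\subseteq\Lie(L_Q)$ be
nilpotent orbits. For $P'=gPg^{-1}$, let $c(P')$ be the translate by
$\Ad(g)$ of the preimage of $\overline c$ in $\Lie(P)$, and define
$d(Q')$ likewise. Douglass and R\"ohrle \cite{DR04} introduced the
\emph{generalized Steinberg varieties}
\[
\Xcd=\{\,(x,P',Q')\in\CN\times\CP\times\CQ\mid x\in c(P')\cap d(Q')\,\}.
\]
This variety is denoted by $\XPQ$ when both orbits are regular and by
$\YPQ$ when both are zero. Let $2b_c$ and $2b_d$ be the codimensions of
$c$ and $d$ in their nilpotent cones, and set
\[
b=b_c+b_d,\qquad \delta=2n-b.
\]
Then $\dim\Xcd\le\delta$. The main results of \cite{DR08}, which are
modelled on theorems of Borho and MacPherson about Springer fibres
\cite{BM83}, concern the two extreme cases:
\begin{itemize}
\item[(1.1)] $H_\bullet(\XPQ)\cong H_\bullet(Z)^{W_P\times W_Q}$.
\item[(1.2)] $H_{2\delta}(\YPQ)$ is the sign-isotypic part of $H_{4n}(Z)$
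for $W_P\times W_Q$.
\end{itemize}

The same paper suggests that (1.2) holds in all degrees and makes two
conjectures for arbitrary orbits. Let $\rho_c$ and $\rho_d$ be the
Springer representations of $W_P$ and $W_Q$ attached to $c$ and $d$ with
the trivial local systems, and let $e_c$ and $e_d$ be primitive
idempotents affording them. The conjectures are:
\begin{itemize}
\item[(1.3)] $H_{2\delta}(\Xcd)\cong e_d\,\QQ W e_c$.
\item[(1.4)] $H_\bullet(\Xcd)\cong e_d\,H_{\bullet+2b}(Z)\,e_c$.
\end{itemize}
(The shift in (1.4) is implicit in \cite{DR08}.) Statement (1.3)
reappears as \cite[Conjecture 3.19]{DRsurvey}. Recently Yang \cite{Yang}
proved it for $G=\mathrm{GL}_r$ when $c$ and $d$ are zero or regular on
each block. We know of no stronger result on either conjecture.

In this paper we determine $H_\bullet(\Xcd)$ with no restriction on the
group, the orbits, or the degree. Let $R$ be the symmetric algebra of
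$X^*(T)\otimes\QQ$. Its component of degree $b_c$ contains exactly one
copy of $\rho_c$, which is spanned by the Joseph polynomials of $c$
\cite{BM81,Hotta,Joseph}. Let $I_c\subseteq R$ be the ideal generated by
this copy, and define $I_d$ in the same way. In type $A$ these are
products of Specht ideals. The ring $R\otimes R$ acts on $H_\bullet(Z)$
through Chern classes, and we give $H_{4n-2j}(Z)$ degree $j$. Our main
result, Theorem \ref{thm:main}, is:
\begin{itemize}
\item[(1.1$'$)] For all $P$, $Q$, $c$, $d$, and $k$,
\[
H_{4n-k}(\Xcd)\cong\bigoplus_{2j-i=k}
\Tor_i^{R\otimes R}\bigl(I_c\otimes I_d,\,H_\bullet(Z)\bigr)_j^{W_P\times W_Q},
\]
and the summands are the graded pieces of the weight filtration.
\end{itemize}
Since $H_\bullet(Z)$ is known explicitly \cite{DRcoinv,Kwon}, the right
side depends only on the action of $W$ on $R$ and on the two ideals. For
regular orbits $I_c=I_d=R$ and (1.1$'$) reduces to (1.1). Conjecture
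(1.4) is what (1.1$'$) would say if the ideals were free modules. We also
prove:
\begin{itemize}
\item[(1.2$'$)] Statement (1.2) holds in all degrees, even with integer
coefficients.
\item[(1.3$'$)] Conjecture (1.3) is true. Its range cannot be enlarged:
there is an example with $H_{2\delta-1}(\Xcd)\neq0$, although
$H_{4n-1}(Z)=0$.
\item[(1.4$'$)] Conjecture (1.4) holds if and only if $\overline c$ and
$\overline d$ are rationally smooth. This happens exactly when, in each
simple factor, each orbit is zero, regular, or the minimal orbit of type
$C$ or $G_2$.
\end{itemize}
To extract Betti numbers from (1.1$'$) one needs free resolutions of
$I_c$ and $I_d$. These can be computed in any given case, but we do not
claim a closed formula for them. See \cite{SY} for the Specht ideals with
two rows.

The rationally smooth case follows quickly from the ideas of
\cite{BM83}, so the work lies in the singular case. There we resolve the
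dualizing complex of an orbit closure by Springer sheaves. The passage
from sheaves on the nilpotent cone to modules over $R\rtimes W$ is due to
Lusztig \cite{Lusztig}, Kato \cite{Kato}, and Rider \cite{Rider}. The
modules attached to single orbits were studied by Kato and by Polishchuk
and Van den Bergh \cite{PV}. Our use of weights is analogous to that of
Franz and Weber \cite{FW} for the Eilenberg-Moore spectral sequence.

The paper is arranged as follows. In \S2 we recall what is needed about
mixed Hodge modules and the Springer sheaf. In \S3 we show that the module
attached to an orbit closure is the ideal of its Joseph polynomials. In
\S4 we prove a Tor formula in an axiomatic setting, which also covers
partial Springer fibres. In \S5 we apply it to $\Xcd$ and prove
(1.1$'$)--(1.4$'$). The example in (1.3$'$) is worked out in the Appendix.

\section{Preliminaries}

\subsection{}\label{2.1}
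All varieties are complex. If an algebraic group $L$ acts on a variety
$Y$, then $D_L(Y)$ is the bounded constructible equivariant derived
category of sheaves of $\QQ$-vector spaces \cite{BL}. Idempotents split in
this category. All functors on sheaves are derived, and a complex on a
closed subvariety is identified with its direct image. We write $\DD_Y$
for the dualizing complex and $F^\vee$ for the Verdier dual of $F$. Thus
$H_k(Y)=H^{-k}(Y,\DD_Y)$.

Let $D^m_L(Y)$ be the bounded derived category of equivariant mixed Hodge
modules, that is, of mixed Hodge modules on the stack $[Y/L]$
\cite{Saito,Tubach}. There is a forgetful functor $D^m_L(Y)\to D_L(Y)$
compatible with the six operations. The symbol $\Ext^k(F,F')$ always
means $\Hom_{D_L(Y)}(F,F'[k])$. For $F$ and $F'$ in $D^m_L(Y)$ this space
has a natural mixed Hodge structure, and we have:
\begin{itemize}
\item[H] If $u\in\Ext^{2j}(F,F')$ spans a Hodge substructure isomorphic to
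$\QQ(-j)$, then $u$ is induced by a morphism $F(-j)[-2j]\to F'$ in
$D^m_L(Y)$.
\end{itemize}
Indeed, morphisms $F\to F'$ in $D^m_L(Y)$ are morphisms from $\QQ$ to the
bounded below complex of mixed Hodge structures that computes
$\Ext^\bullet(F,F')$. The bounded truncations of that complex are the
direct sums of their shifted cohomology objects, because $\Ext^2$
vanishes for mixed Hodge structures.

The weight $k$ graded piece of a mixed Hodge structure is denoted by
$\gr_k$. This is an exact functor. A graded mixed Hodge structure
$V^\bullet$ is \emph{pure Tate} if $V^k=0$ for odd $k$ and $V^{2j}$ is a
direct sum of copies of $\QQ(-j)$ for all $j$. In that case we halve the
grading and write $V_j=V^{2j}$. If $Y$ is paved by affine spaces, then
$H_{2m-\bullet}(Y)(-m)$ is pure Tate for every integer $m$.

\subsection{}\label{2.2}
From here to the end of \S4, $L$ is a connected reductive group with Lie
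algebra $\fl$, Weyl group $W_L$, nilpotent cone $\CN_L$, and Springer
resolution $\mu\colon\widetilde\CN_L\to\CN_L$. Put
$R_L=H_L^\bullet(\widetilde\CN_L)$. This is the symmetric algebra of the
rational character space of a maximal torus, and it is pure Tate.

The Springer sheaf is $\CS=\mu_*\DD_{\widetilde\CN_L}$. It is the
$!$-restriction to $\CN_L$ of the direct image $\mathcal G_L$ of the
dualizing complex under the Grothendieck map $\widetilde\fl\to\fl$. This
map is small, so an endomorphism of $\mathcal G_L$ is the same as an
endomorphism of its restriction to the regular semisimple set. Hence
$W_L$ acts on $\mathcal G_L$ by deck transformations, and so on $\CS$.

For an orbit $O\subseteq\CN_L$ let $2b_O$ be its codimension. Let $\CE_O$
be the intersection complex of $\Obar$, shifted so that $\CE_O|_O=\DD_O$.
Then $\CE_O^\vee$ has no cohomology in negative degrees, and there is a
canonical morphism $\QQ_{\Obar}\to\CE_O^\vee$, which is injective on
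cohomology sheaves in degree $0$. Denote its dual by
\[
\kappa_O\colon\CE_O\to\DD_{\Obar}.
\]
We use the following known facts.
\begin{itemize}
\item[S1] The complex $\CS[-\dim\CN_L]$ is a semisimple perverse sheaf and
$\End(\CS)=\QQ W_L$. For each $O$ there is a primitive idempotent $e_O$
with $e_O\CS\cong\CE_O[2b_O]$. The corresponding irreducible
representation $\rho_O$ occurs exactly once in $(R_L)_{b_O}$. It is
trivial for the regular orbit and is the sign character for the zero
orbit \cite{BM81}.
\item[S2] The variety $\Obar$ is rationally smooth if and only if
$\kappa_O$ is an isomorphism. The variety $\CN_L$ is rationally smooth
\cite{BM83}.
\item[S3] The actions of $R_L$ and $W_L$ on $\CS$ identify
$A=\Ext^\bullet(\CS,\CS)$ with $R_L\rtimes W_L$ \cite{Lusztig,Rider}. Up
to a shift and twist, $A$ is the equivariant Borel-Moore homology of the
Steinberg variety of $L$, and it is pure Tate.
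\item[S4] The homology of a Springer fibre is spanned by algebraic
cycles, so it vanishes in odd degrees \cite{DLP}.
\end{itemize}
Irreducible representations of $W_L$ are absolutely irreducible over
$\QQ$ and self-dual, so we use the same symbol for the left and right
modules. The ring $A$ is Noetherian of finite global dimension. Let $I_O$
be the ideal of $R_L$ generated by the copy of $\rho_O$ in degree $b_O$.

\subsection{}\label{2.3}
Let $\CD\subseteq D_L(\CN_L)$ be the triangulated subcategory generated by
the direct summands of $\CS$. For $F$ in $D_L(\CN_L)$ put
\[
\bH(F)=\Ext^\bullet(\CS,F).
\]
This is a graded right $A$-module.

\begin{lemma}\label{lem:block}
Each $\DD_{\Obar}$ lies in $\CD$. A morphism $\phi$ in $\CD$ is an
isomorphism if and only if $\bH(\phi)$ is.
\end{lemma}

\begin{proof}
The category $\CD$ is a direct factor of $D_L(\CN_L)$
\cite[Theorem 3.5]{RR}. In our setting this can be seen as follows. Let
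$F$ be a simple perverse sheaf that is not a summand of
$\CS[-\dim\CN_L]$. Parabolic restriction to a maximal torus is exact
\cite[Proposition 4.7]{AHR} and right adjoint to induction. So the
restriction of $F$ is the vector space $\Hom(\CS[-\dim\CN_L],F)=0$, and
hence $\Ext^\bullet(\CS,F)=0$. Dually, $\Ext^\bullet(F,\CS)=0$. As the
simple perverse sheaves generate $D_L(\CN_L)$, the decomposition follows.

The complex $\DD_{\Obar}$ is indecomposable, because its endomorphism
ring is $H^0_L(\Obar)=\QQ$. It receives the nonzero morphism $\kappa_O$
from an object of $\CD$, so it lies in $\CD$. Finally, if $\bH(\phi)$ is an
isomorphism, then the cone of $\phi$ receives no nonzero morphism from any
object of $\CD$. The cone lies in $\CD$, so it is zero.
\end{proof}

\section{Ideals}

\subsection{}\label{3.1}
We begin with the whole cone. By adjunction,
\[
\bH(\DD_{\CN_L})=\Ext^\bullet(\DD_{\widetilde\CN_L},\DD_{\widetilde\CN_L})=R_L .
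\]
The subring $R_L$ of $A$ acts by multiplication. By S1 and S2 the element
$1$ is fixed by $W_L$, so $w\in W_L$ acts by $r\cdot w=w^{-1}(r)$. Next, by
S1 and S3, $\bH(\CE_O)$ is $e_OA=\rho_O\otimes R_L$, with $\rho_O$ placed
in degree $b_O$. This section is devoted to the following theorem.

\begin{theorem}\label{thm:ideal}
The natural map $\DD_{\Obar}\to\DD_{\CN_L}$ identifies $\bH(\DD_{\Obar})$
with $I_O$. In particular, $\bH(\DD_{\Obar})$ is pure Tate. The map
$\bH(\kappa_O)\colon\rho_O\otimes R_L\to I_O$ is surjective.
\end{theorem}

In \S\ref{3.2} we filter $\bH(F)$ by orbits, using a parity argument of
the kind found in \cite{JMW,Kato}. The theorem is deduced in \S\ref{3.3}.

\subsection{}\label{3.2}
Call a complex on an orbit $O'$ \emph{even} if its odd cohomology sheaves
vanish. Let $x\in O'$ have stabilizer $L_x$. Equivariant local systems on
$O'$ are representations of the finite group $\pi_0(L_x)$, so they form a
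semisimple category. For two of them,
\[
\Ext^\bullet(V,V')=\bigl(V^*\otimes V'\otimes H^\bullet(BL_x^\circ)\bigr)^{\pi_0(L_x)},
\]
which vanishes in odd degrees. By induction on the truncations, an even
complex in $D_L(O')$ is the direct sum of its shifted cohomology sheaves,
and there is no odd $\Ext$ between even complexes.

Let $i_{O'}\colon O'\to\CN_L$ be the inclusion. Say that $F$ in
$D_L(\CN_L)$ is \emph{$!$-even} if every $i_{O'}^!F$ is even. The complexes
$\DD_{\Obar}$ are $!$-even. By S4 and base change, $i_{O'}^*\CS$ and
$i_{O'}^!\CS$ are even. By S1 it follows that $\CE_O$ is $!$-even.

\begin{lemma}\label{lem:parity}
Let $\phi\colon F\to F'$ be a morphism of $!$-even complexes. If every
$i_{O'}^!\phi$ is a split monomorphism, then $\bH(\phi)$ is injective. If
every $i_{O'}^!\phi$ is a split epimorphism, then $\bH(\phi)$ is
surjective.
\end{lemma}

\begin{proof}
Number the orbits so that each $N_t=O_1\cup\dots\cup O_t$ is closed. Let
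$i_t$ be the inclusion of $N_t$ and put $\bH_t(F)=\bH(i_t^!F)$. There is a
long exact sequence
\[
\cdots\to\bH_{t-1}(F)\to\bH_t(F)\to
\Ext^\bullet(i_{O_t}^*\CS,\,i_{O_t}^!F)\to\cdots,
\]
natural in $F$. The third term vanishes in odd degrees. By induction so
does $\bH_t(F)$, and the sequence is short exact. Thus $\bH(F)$ and
$\bH(F')$ have finite filtrations respected by $\bH(\phi)$. The map on the
$t$-th quotient is induced by $i_{O_t}^!\phi$, and the lemma follows.
\end{proof}

\subsection{}\label{3.3}
We now prove Theorem \ref{thm:ideal}. The $!$-restriction of
$\DD_{\Obar}\to\DD_{\CN_L}$ to an orbit is an isomorphism or has zero
source. By Lemma \ref{lem:parity}, $\bH(\DD_{\Obar})$ embeds in $R_L$. The
embedding is a map of $A$-modules and of mixed Hodge structures.

For $O'\subseteq\Obar$, the dual of $i_{O'}^!\kappa_O$ is the map
$\QQ_{O'}\to i_{O'}^*\CE_O^\vee$. Its target is even, and so is the direct
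sum of its shifted cohomology sheaves, all in degrees $\ge0$. The map is
therefore an injection of $\QQ_{O'}$ into the local system in degree $0$,
and it splits. Hence $i_{O'}^!\kappa_O$ is a split epimorphism. For the
other orbits its target is zero. By Lemma \ref{lem:parity}, $\bH(\kappa_O)$
is surjective.

Finally, $\bH(\DD_{\Obar})\neq0$ by Lemma \ref{lem:block}. So it is a
nonzero ideal generated by the image of $\rho_O$ in degree $b_O$. By S1
this ideal is $I_O$. \qed

\begin{corollary}\label{cor:smooth}
The variety $\Obar$ is rationally smooth if and only if $\dim\rho_O=1$.
\end{corollary}

\begin{proof}
By S2 and Lemma \ref{lem:block}, $\Obar$ is rationally smooth if and only
if the surjection $\rho_O\otimes R_L\to I_O$ is bijective. A nonzero ideal
has rank one, so this happens if and only if $\dim\rho_O=1$.
\end{proof}

Suppose that $\fl$ is simple. If it is simply laced, the only linear
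characters of $W_L$ are the trivial and sign characters. Otherwise there
are two more. The Springer correspondence, as given in
\cite[\S13.3]{Carter}, shows that one of these is of the form $\rho_O$
only for the minimal orbit in types $C_r$ ($r\ge2$, including $B_2=C_2$)
and $G_2$. This gives the list in (1.4$'$).

\section{Weights}

\subsection{}\label{4.1}
Suppose we are given a variety $X$, a principal $L$-bundle
$\pi\colon\widehat X\to X$, and an $L$-equivariant morphism
$\varphi\colon\widehat X\to\CN_L$. Define
\[
X_O=\varphi^{-1}(\Obar)/L,\qquad
\widetilde X=(\widehat X\times_{\CN_L}\widetilde\CN_L)/L,\qquad
m=\dim\widetilde X,
\]
and let $\eta\colon\widetilde X\to X$ be the projection, which is proper.
We make one assumption:
\begin{itemize}
\item[P] $M=H_{2m-\bullet}(\widetilde X)(-m)$ is pure Tate.
\end{itemize}
Thus $M_j=H_{2m-2j}(\widetilde X)$, and $M_j=0$ for $j<0$.

The functor $\pi^!$ is an equivalence from the constructible derived
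category of $X$ to $D_L(\widehat X)$. Define $\varphi^\natural$ by
$\pi^!\varphi^\natural=\varphi^!$, and put
\[
\Phi^k(F)=H^{k-2m}(X,\varphi^\natural F)(-m).
\]
This is a cohomological functor on $D_L(\CN_L)$, and it takes values in
mixed Hodge structures on $D^m_L(\CN_L)$. By base change,
$\varphi^\natural\DD_{\Obar}=\DD_{X_O}$ and
$\varphi^\natural\CS=\eta_*\DD_{\widetilde X}$. Therefore
\[
\Phi^k(\DD_{\Obar})=H_{2m-k}(X_O)(-m)\qquad\text{and}\qquad\Phi^\bullet(\CS)=M.
\]
In particular $M$ is a graded left $A$-module, on which $R_L$ acts by cap
product. Applying $\Phi$ to $\kappa_O$ and using S1, we get maps
\[
\theta_k\colon e_OH_{k+2b_O}(\widetilde X)\to H_k(X_O).
\]

\begin{theorem}\label{thm:tor}
Assume {\rm P}. Then $H_\bullet(X_O)$ has no odd weights, and the
following statements hold.
\begin{itemize}
\item[(a)] For all integers $i$ and $j$,
\[
\gr_{2j-2m}H_{2m-2j+i}(X_O)\cong\Tor_i^{R_L}(I_O,M)_j^{W_L},
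\]
where the right side is zero for $i<0$.
\item[(b)] The image of $\theta_k$ is the subspace of $H_k(X_O)$ of weight
$-k$, which is the lowest possible weight.
\item[(c)] $H_k(X_O)=0$ for $k>2(m-b_O)$, and $\theta_{2(m-b_O)}$ is an
isomorphism.
\item[(d)] If $\dim\rho_O=1$, then every $\theta_k$ is an isomorphism.
\end{itemize}
\end{theorem}

In \S\ref{4.2} we prove a version of (a) for a class of complexes that is
closed under taking syzygies. The theorem follows in \S\ref{4.3}.

\subsection{}\label{4.2}
For $F$ in $D_L(\CN_L)$ there is a natural map
\[
\ev_F\colon\bH(F)\otimes_AM\to\Phi^\bullet(F),\qquad u\otimes y\mapsto\Phi(u)(y).
\]
It is an isomorphism for $F=\CS$, and hence for every direct summand of a
finite sum of even shifts of $\CS$.

Call $F$ in $D^m_L(\CN_L)$ \emph{admissible} if its underlying complex
lies in $\CD$ and $\bH(F)$ is pure Tate and finitely generated over $A$.
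For such $F$ and for $i\in\ZZ$, define a graded vector space $T_i(F)$ by
\[
T_i(F)_j=\gr_{2j}\Phi^{2j-i}(F).
\]
By H, every homogeneous element of $\bH(F)$ is induced by a morphism in
$D^m_L(\CN_L)$. By P, the map $\ev_F$ therefore sends the part of degree
$j$ onto a sum of copies of $\QQ(-j)$ in $\Phi^{2j}(F)$. So it induces a
natural map
\[
\overline{\ev}_F\colon\bH(F)\otimes_AM\to T_0(F).
\]

\begin{proposition}\label{prop:tor}
If $F$ is admissible, then $\Phi^\bullet(F)$ has no odd weights,
$\overline{\ev}_F$ is an isomorphism, and
$T_i(F)\cong\Tor_i^A(\bH(F),M)$ for all $i\in\ZZ$.
\end{proposition}

\begin{proof}
We use induction on the projective dimension of $\bH(F)$, which is finite.
Choose homogeneous generators of $\bH(F)$, of degrees $j_1,\dots,j_r$. By
H they are induced by a morphism
\[
F_0=\bigoplus_{t=1}^r\CS(-j_t)[-2j_t]\longrightarrow F
\]
in $D^m_L(\CN_L)$. Then $F_0$ is admissible, $\bH(F_0)$ is free, and
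$\bH(F_0)\to\bH(F)$ is surjective.

Suppose that $\bH(F)$ is projective. A splitting of this surjection gives
an idempotent endomorphism of $\bH(F_0)$ of degree zero. Such
endomorphisms are the same as endomorphisms of $F_0$ in $D_L(\CN_L)$, so
we obtain a summand $F_0'$ of $F_0$ in $D_L(\CN_L)$ for which
$\bH(F_0')\to\bH(F)$ is bijective. By Lemma \ref{lem:block}, $F_0'\to F$ is
an isomorphism in $D_L(\CN_L)$. Hence $\ev_F$ is an isomorphism. It
follows that $\Phi^\bullet(F)$ is pure Tate, and the proposition holds for
$F$. In particular, it holds for $F_0$.

Otherwise, complete the morphism to a distinguished triangle
$F_1\to F_0\to F\to F_1[1]$ in $D^m_L(\CN_L)$. The sequence
\begin{equation}\label{eq:syz}
0\to\bH(F_1)\to\bH(F_0)\to\bH(F)\to0
\end{equation}
of $A$-modules and of mixed Hodge structures is exact. So $F_1$ is
admissible and $\bH(F_1)$ has smaller projective dimension. Thus the
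proposition holds for $F_1$.

Now apply $\Phi$ to the triangle and take graded pieces for the weight
filtration. In odd weights we see that $\Phi^\bullet(F)$ has none. In even
weights we get a long exact sequence
\[
\cdots\to T_i(F_1)\to T_i(F_0)\to T_i(F)\to T_{i-1}(F_1)\to T_{i-1}(F_0)\to\cdots.
\]
Since $T_i(F_0)=0$ for $i\ne0$, we have $T_i(F)\cong T_{i-1}(F_1)$ for
$i\neq0,1$. This space is zero if $i<0$. If $i\ge2$, it is
$\Tor^A_{i-1}(\bH(F_1),M)\cong\Tor^A_i(\bH(F),M)$. What remains is the
exact sequence
\[
0\to T_1(F)\to T_0(F_1)\to T_0(F_0)\to T_0(F)\to0 .
\]
The natural isomorphisms $\overline{\ev}_{F_1}$ and $\overline{\ev}_{F_0}$
identify its middle map with $\bH(F_1)\otimes_AM\to\bH(F_0)\otimes_AM$. By
(\ref{eq:syz}), $\overline{\ev}_F$ is an isomorphism and
$T_1(F)\cong\Tor_1^A(\bH(F),M)$.
\end{proof}

\subsection{}\label{4.3}
We complete the proof of Theorem \ref{thm:tor}. By Lemma \ref{lem:block}
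and Theorem \ref{thm:ideal}, $\DD_{\Obar}$ is admissible and
$\bH(\DD_{\Obar})=I_O$. Since we work over $\QQ$, we have
$\Tor_i^A(I_O,M)=\Tor_i^{R_L}(I_O,M)^{W_L}$. So Proposition \ref{prop:tor}
gives (a) and the absence of odd weights.

The map $\ev$ is an isomorphism for $\CE_O$. By naturality, $\theta$ is
the composition
\[
(\rho_O\otimes R_L)\otimes_AM\longrightarrow I_O\otimes_AM
\xrightarrow{\ \ev\ }\Phi^\bullet(\DD_{\Obar}).
\]
The first map is surjective by Theorem \ref{thm:ideal}. By Proposition
\ref{prop:tor}, the second is an isomorphism onto the sum over $k$ of the
weight $k$ subspaces of $\Phi^k(\DD_{\Obar})$, and no lower weights occur.
This proves (b).

The $i$-th term of the minimal free resolution of $I_O$ over $R_L$ is
generated in degrees at least $b_O+i$. So the right side of (a) vanishes
unless $j\ge b_O+i$, and in that case
\[
2m-2j+i\le2(m-b_O)-i.
\]
Thus there is no homology above degree $2(m-b_O)$, and in that degree only
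$i=0$ and $j=b_O$ contribute. Since $\rho_O\otimes R_L\to I_O$ is bijective
in degree $b_O$, the first map in the composition above is bijective in
degree $b_O$. This proves (c). Finally, (d) follows from Corollary
\ref{cor:smooth} and S2. \qed

\medskip
For example, let $x\in\CN$, $L=L_P$, and
$X=\{\,P'\in\CP\mid x\in\Lie(P')\,\}$. Then $\widetilde X$ is the Springer
fibre of $x$, and P holds by S4. The theorem computes the homology of
$\{\,P'\in\CP\mid x\in c(P')\,\}$ for every orbit $c$. The cases when $c$
is regular or zero are those of \cite{BM83}.

\section{Generalized Steinberg Varieties}

\subsection{}\label{5.1}
We return to the notation of \S1 and apply \S4 with $L=L_P\times L_Q$,
$X=\XPQ$, and $O=c\times d$. Let $U_P$ and $U_Q$ be the unipotent radicals
of $P$ and $Q$, and let $\widehat X$ be the set of triples $(x,gU_P,hU_Q)$
with $x\in\CN$, $\Ad(g^{-1})x\in\Lie(P)$, and $\Ad(h^{-1})x\in\Lie(Q)$. The
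map $\varphi$ sends such a triple to the images of these two elements in
$\Lie(L_P)$ and $\Lie(L_Q)$.

Borel subgroups of $L_P$ correspond to Borel subgroups of $G$ contained in
$P$, and similarly for $Q$. Hence $\widetilde X=Z$ and $m=2n$. Moreover,
\begin{gather*}
X_O=\Xcd,\qquad W_L=W_P\times W_Q,\qquad R_L=R\otimes R,\\
b_O=b,\qquad \rho_O=\rho_c\boxtimes\rho_d,\qquad I_O=I_c\otimes I_d.
\end{gather*}
The variety $Z$ is paved by affine spaces \cite[\S6.2]{CG}, so P holds.
The ring $R\otimes R$ acts on $M=H_\bullet(Z)$ through the Chern classes of
line bundles on $\CB\times\CB$.

\begin{lemma}\label{lem:action}
The action of $W_L$ on $H_\bullet(Z)$ from \S\ref{4.1} is the restriction
of the action of $W\times W$ from \cite[\S5.1]{DR08}.
\end{lemma}

\begin{proof}
The argument is that of \cite{BM83}. Let
$\widetilde\fg^\CP=\{\,(x,P')\in\fg\times\CP\mid x\in\Lie(P')\,\}$. The
construction of $\widehat X$ and $\varphi$ extends to a principal
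$L$-bundle over $\widetilde\fg^\CP\times\widetilde\fg^\CQ$ with an
equivariant map $\psi$ to $\fl$. The pullback of $\widetilde\fl\to\fl$ is
the projection
\[
\widetilde\fg\times\widetilde\fg\to\widetilde\fg^\CP\times\widetilde\fg^\CQ.
\]
So the direct image of $\psi^\natural\mathcal G_L$ on $\fg\times\fg$ is
$\mathcal G_{G\times G}$, which thereby acquires an action of $W_L$. Over
pairs of regular semisimple elements this action is by deck
transformations. By smallness it is therefore the restriction of the
action of $W\times W$ on $\mathcal G_{G\times G}$.

Now $!$-restrict to the diagonal copy of $\CN$ and take hypercohomology.
This gives the action in \cite{DR08} by definition, and the action in
\S\ref{4.1} by proper base change.
\end{proof}

Accordingly, we identify $e_OH_\bullet(Z)$ with $e_dH_\bullet(Z)e_c$. Both
are the multiplicity space of $\rho_c\boxtimes\rho_d$ in $H_\bullet(Z)$.

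Let $C$ be the coinvariant algebra of $W$, the quotient of $R$ by the
ideal generated by the invariants of positive degree. By
\cite[\S8.6]{CG} and \cite[\S4]{DR08}, $H_{4n-\bullet}(Z)$ is the
non-equivariant Ext algebra of the Springer sheaf of $G$, and the two
copies of $W$ and of $R$ act on it by composition on the two sides. Since
$Z$ has no odd homology, this algebra is obtained from the equivariant
one, $R\rtimes W$, by killing the invariants of positive degree. Thus, as
in \cite{DRcoinv,Kwon},
\begin{equation}\label{eq:HZ}
H_{4n-2\bullet}(Z)\cong C\rtimes W,
\end{equation}
where $(u,v)\cdot y=vyu^{-1}$ for $u,v\in W$ and
$(r\otimes r')\cdot y=r'yr$ for $r,r'\in R$. As a representation of
$W\times W$, this is induced from the representation $C$ of the diagonal
subgroup. So it is the regular representation of $W\times W$.

\subsection{}\label{5.2}
We can now state the main result. In it, $H_i$ of a complex of graded
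$R$-modules denotes its homology.

\begin{theorem}\label{thm:main}
For all $P$, $Q$, $c$, and $d$, the homology of $\Xcd$ has only even
weights, and for all $i$ and $j$,
\begin{align*}
\gr_{2j-4n}H_{4n-2j+i}(\Xcd)
&\cong\Tor_i^{R\otimes R}\bigl(I_c\otimes I_d,\,H_\bullet(Z)\bigr)_j^{W_P\times W_Q}\\
&\cong\bigoplus_{w\in W_Q\backslash W/W_P}
H_i\bigl(w(I_c)\Lotimes_RI_d\Lotimes_RC\bigr)_j^{W_Q\cap\,wW_Pw^{-1}}.
\end{align*}
\end{theorem}

\begin{proof}
The statement on weights and the first isomorphism follow from Theorem
\ref{thm:tor} and Lemma \ref{lem:action}.

By (\ref{eq:HZ}), $H_\bullet(Z)$ is the direct sum of the
$R\otimes R$-modules $Cw$ for $w\in W$. On $Cw\cong C$ the element
$r\otimes r'$ acts as multiplication by $w(r)r'$. Hence
\[
\Tor_i^{R\otimes R}(I_c\otimes I_d,Cw)\cong H_i\bigl(w(I_c)\Lotimes_RI_d\Lotimes_RC\bigr).
\]
The group $W_P\times W_Q$ permutes the summands $Cw$, and its orbits are
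the double cosets. The stabilizer of $Cw$ consists of the pairs
$(w^{-1}vw,v)$ with $v\in W_Q\cap wW_Pw^{-1}$, and such a pair acts on
$Cw\cong C$ as $v$. Taking invariants gives the second isomorphism.
\end{proof}

For example, take $P=Q=G=\mathrm{SL}_3$, with $c$ minimal and $d$ regular,
so that $\Xcd=\overline c$. Then $I_d=R$, and $I_c$ is generated by $R_1$
and resolved by $R\otimes\Lambda^2R_1\to R\otimes R_1$. The space
$(C\otimes R_1)^W$ is a line in each of the degrees $2$ and $3$, and
$(C\otimes\Lambda^2R_1)^W$ is a line in degree $5$. So $H_k(\overline c)$
is $\QQ$ for $k=8,6,3$ and is zero otherwise. Conjecture (1.4) predicts
only the first two classes.

\subsection{}\label{5.3}
Parts (b) and (c) of Theorem \ref{thm:tor} give the next result, which
proves (1.3) and explains what the right side of (1.4) detects.

\begin{theorem}\label{thm:top}
For all $P$, $Q$, $c$, and $d$, the image of
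\[
\theta_k\colon e_dH_{k+2b}(Z)e_c\to H_k(\Xcd)
\]
is the subspace of weight $-k$. For $k=2\delta$ this map is an isomorphism
\[
e_d\,\QQ We_c\cong H_{2\delta}(\Xcd).
\]
In particular, the number of irreducible components of $\Xcd$ of dimension
$\delta$ is $\dim\Hom_W(\Ind_{W_P}^W\rho_c,\Ind_{W_Q}^W\rho_d)$.
\end{theorem}

Proposition \ref{prop:example} below shows that $\theta_{2\delta-1}$ need
not be an isomorphism.

\subsection{}\label{5.4}
Next we determine when (1.4) holds.

\begin{theorem}\label{thm:iff}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] Every $\theta_k$ is an isomorphism.
\item[(b)] The graded vector spaces $H_\bullet(\Xcd)$ and
$e_dH_\bullet(Z)e_c$ are isomorphic up to some shift.
\item[(c)] $\dim\rho_c=\dim\rho_d=1$.
\item[(d)] $\overline c$ and $\overline d$ are rationally smooth.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (c) and (d) are equivalent by Corollary \ref{cor:smooth}.
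Condition (c) implies (a) by Theorem \ref{thm:tor}(d), and (a) implies (b).

Assume (b). The group $\mathbb C^*$ acts on $\Xcd$ by scaling $x$, with
fixed point set $\{0\}\times\CP\times\CQ$. So the Euler characteristic of
$H_\bullet(\Xcd)$ is that of $\CP\times\CQ$, namely $|W:W_P|\,|W:W_Q|$. On
the other hand, $H_\bullet(Z)$ is the regular representation of $W\times W$
and lies in even degrees. So $e_dH_\bullet(Z)e_c$ has Euler characteristic
\[
|W:W_P|\,|W:W_Q|\,\dim\rho_c\,\dim\rho_d.
\]
The two numbers agree up to sign, and (c) follows.
\end{proof}

The conjecture also fails if the grading is ignored. For
$P=Q=G=\mathrm{SL}_3$ with $c$ minimal and $d=0$, the variety $\Xcd$ is a
point, while $e_dH_\bullet(Z)e_c$ has dimension $2$.

\subsection{}\label{5.5}
Finally, let $c$ and $d$ be zero, so that $b=\dim P/B+\dim Q/B$. Theorem
\ref{thm:iff} extends (1.2) to all degrees. We now show that the map used
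in \cite[\S5.4]{DR08} gives an isomorphism even over $\ZZ$. Let
$\ZPQ=\eta^{-1}(\YPQ)$, let $\iota\colon\ZPQ\to Z$ be the inclusion, and let
$\overline\eta\colon\ZPQ\to\YPQ$ be the projection, a bundle with fibre
$P/B\times Q/B$. Because $Z$ is paved by affine spaces, $H_\bullet(Z;\ZZ)$
is a lattice in $H_\bullet(Z)$.

\begin{theorem}\label{thm:integral}
For every $k$, the map
\[
\iota_*\overline\eta^{\,*}\colon H_k(\YPQ;\ZZ)\to H_{k+2b}(Z;\ZZ)
\]
is an isomorphism onto the group of classes on which $W_P\times W_Q$ acts
by the sign character.
\end{theorem}

\begin{proof}
Let $s\in W_P$ be a simple reflection, let $\CP_s$ be the corresponding
class of minimal parabolic subgroups, and let
$\eta^s\colon Z\to X^{\CP_s,\CB}$ be the projection. By
\cite[\S5.1]{DR08}, the kernel of $\eta^s_*$ on $H_\bullet(Z)$ is the
$(-1)$-eigenspace of $(s,1)$. The map $\overline\eta$ is the composition of
the $\mathbb P^1$-bundle $p\colon\ZPQ\to\eta^s(\ZPQ)$ with a smooth map, and
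$p_*p^*=0$. So $\eta^s_*\iota_*\overline\eta^{\,*}=0$. The same argument
applies to $W_Q$. Thus the image lies in the sign-isotypic part, and by
Theorem \ref{thm:iff} that part has the same dimension as
$H_\bullet(\YPQ)$. It remains to prove that $\iota_*\overline\eta^{\,*}$ is
injective with torsion-free cokernel.

For a $G$-orbit $\Omega\subseteq\CP\times\CQ$, let $Y_\Omega$ and $Z_\Omega$
be its preimages in $\YPQ$ and $Z$. Both have free integral homology
concentrated in even degrees, being unions of vector bundles over orbits
that are affine bundles over partial flag varieties. Filter
$\CP\times\CQ$ by closed unions of orbits. This gives filtrations of
$H_\bullet(\YPQ;\ZZ)$ and $H_\bullet(Z;\ZZ)$, respected by
$\iota_*\overline\eta^{\,*}$, with quotients $H_\bullet(Y_\Omega;\ZZ)$ and
$H_\bullet(Z_\Omega;\ZZ)$. It is enough to show that each map of quotients
is split injective.

Let $w$ be the longest element with $(P,{}^wQ)\in\Omega$, and let
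$Z_w\subseteq Z$ be the preimage of the orbit of $(B,{}^wB)$. Then $Z_w$ is
open in $Z_\Omega$. If $U$ is the unipotent radical of $B$, the maximality
of $w$ gives $U\cap{}^wU=U_P\cap{}^wU_Q$. So $Z_w$ is contained in $\ZPQ$
and is open in $\overline\eta^{-1}(Y_\Omega)$. Hence the composition
\[
H_\bullet(Y_\Omega;\ZZ)\to H_{\bullet+2b}(Z_\Omega;\ZZ)\to H_{\bullet+2b}(Z_w;\ZZ)
\]
is pullback along a smooth map of smooth varieties. By Poincar\'e duality
and homotopy invariance it is the pullback
\[
H^\bullet(G/(P\cap{}^wQ);\ZZ)\to H^\bullet(G/(B\cap{}^wB);\ZZ).
\]
The Levi factor of $P\cap{}^wQ$ containing $T$ is also a Levi factor of a
parabolic subgroup $P'$ of $G$. So, up to homotopy, this is the map
$H^\bullet(G/P';\ZZ)\to H^\bullet(G/B';\ZZ)$ for a Borel subgroup $B'$ with
$T\subseteq B'\subseteq P'$. It sends the Schubert basis to part of the
Schubert basis, and so it is split injective.
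\end{proof}

Statement (1.1) has no such integral form. For $P=Q=G=\mathrm{SL}_2$ we
have $\XPQ\cong\mathbb C^2/\{\pm1\}$ and $H_2(\XPQ;\ZZ)=\ZZ/2$, whereas
$H_\bullet(Z;\ZZ)$ is torsion-free.

\appendix
\section{}

\subsection{}\label{A.1}
Here we give the example announced in (1.3$'$).

\begin{proposition}\label{prop:example}
Let $G=\mathrm{GL}_{16}$, let $P=Q$ have four blocks of size $4$, and let
$c=d$ have Jordan type $(3,1)$ in each block. Then
$H_{2\delta-1}(\Xcd)\neq0$.
\end{proposition}

\begin{proof}
Arrange the variables of $R$ in an array $(x_{rs})$ with $r,s\in\ZZ/4$, so
that the blocks of $Q$ are the columns. Choose $w$ so that the blocks of
$wW_Pw^{-1}$ are the rows. Then $W_Q\cap wW_Pw^{-1}$ is trivial. Since
$b=8$, we have $2\delta-1=4n-2\cdot9+1$. By Theorem \ref{thm:main} it is
enough to show that
\[
H_1\bigl(w(I_c)\Lotimes_RI_d\Lotimes_RC\bigr)_9\neq0.
\]

For each of the eight rows and columns $t$, let $V_t\subseteq R_1$ be the
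span of the differences of its variables. The Springer representation for
Jordan type $(3,1)$ is the reflection representation. So $w(I_c)$ is the
product of the ideals $(V_t)$ over the rows, and $I_d$ is the product over
the columns. The ideal $(V_t)$ is resolved by the truncated Koszul complex
$R\otimes\Lambda^{\ge1}V_t$. The four row spaces are linearly independent,
so the tensor product of their complexes resolves $w(I_c)$. The same holds
for the columns and $I_d$. The derived tensor product is thus represented
by
\[
K=C\otimes\bigotimes_t\Lambda^{\ge1}V_t,
\]
where exterior degree $p$ is placed in homological degree $p-8$. This is a
quotient of the Koszul complex $C\otimes\Lambda V$ of the natural map
$V=\bigoplus_tV_t\to R_1$.

Let $N$ be the kernel of $V\to R_1$. An element of $N$ has a row part
$\sum a_{rs}x_{rs}$, and its column part is the negative of this. So $N$
is the space of arrays $(a_{rs})$ with zero row and column sums, and
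$\dim N=9$. A generator $\omega$ of $\Lambda^9N$ is a cycle in the Koszul
complex. Its image in $K$ is a cycle of homological degree $1$ and
internal degree $9$. There are no nonzero boundaries in this bidegree,
since $K_2$ begins in internal degree $10$.

It remains to check that the image of $\omega$ is nonzero. Consider nine
linear forms on $V$: the coefficient of $x_{rr}$ in row $r$, for each $r$;
the coefficient of $x_{r,r+1}$ in column $r+1$, for each $r$; and the
coefficient of $x_{02}$ in row $0$. Each of them factors through a single
$V_t$, and every $t$ occurs. So their exterior product is a linear form on
$\Lambda^9V$ that factors through $\bigotimes_t\Lambda^{\ge1}V_t$.

Suppose all nine forms vanish on $(a_{rs})\in N$. The sums of row $r$ and
of column $r+3$ give
\[
a_{r,r+2}=-a_{r,r+3}=a_{r+1,r+3}.
\]
Hence every $a_{r,r+2}$ equals $a_{02}=0$, and the array is zero. The nine
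forms are therefore a basis of $N^*$, and their exterior product does not
vanish on $\omega$.
\end{proof}

\end{document}
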